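# Rezk Completion Without the Segal Condition: A Case Study Using 2-Segal Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rezk proved that every Segal space is Dwyer–Kan equivalent to a complete one, and that completion inverts exactly the Dwyer–Kan equivalences. Many simplicial spaces in K-theory, combinatorics and group theory satisfy only a higher Segal condition, and for them such a theorem has been missing.

We prove one that needs no Segal condition. Following the univalence maxim of Rasekh, Van der Weide, Ahrens and North, we fix the equivalences first and tailor completeness to them, replacing invertible edges by *gregarious edges*. Every unital simplicial space then has a Rezk completion, which satisfies the same higher Segal conditions and inverts exactly the Dwyer–Kan equivalences.

For 2-Segal spaces this gives Rezk's theorem in full, with the usual notion of completeness. For lower 3-Segal spaces we show that the usual notion fails, and that without unitality no completion need exist.

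## 1 Introduction

This paper concerns the notion of sameness for simplicial spaces whose edges need not compose. We first describe the problem (1.1) and the idea from univalent foundations that we apply to it (1.2). We then state our results (1.3, 1.4), and discuss examples (1.5) and earlier work (1.6).

### 1.1 Limitation of Rezk's Theorem for Higher Segal Spaces

A Segal space presents an ∞-category redundantly, since its space of vertices can be enlarged without changing what is presented. Rezk [Re] removed this redundancy. Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$, and call $X$ *complete* if $X_0\to \mathrm{Map}(J,X)$ is an equivalence. Rezk showed that every Segal space maps to a complete one by a *Dwyer–Kan equivalence*, meaning a fully faithful and essentially surjective map. He also showed that these are exactly the maps inverted by completion.

The $d$-Segal spaces of Dyckerhoff and Kapranov [DK, Po] have the same redundancy. For $d=2$ they are also called decomposition spaces [GKT], and complete ones have been studied in [GKT, Fe1, HK]. A localization onto them exists for formal reasons, but its construction gives no control over simplices. This leaves two questions.

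1. Does every $d$-Segal space admit a Dwyer–Kan equivalence to a complete one?
2. Which maps does completion invert?

To our knowledge, both have been open for every $d\ge 2$.

### 1.2 The Univalence Maxim for Simplicial Spaces

Rasekh, Van der Weide, Ahrens and North [RWAN] propose choosing the equivalences of a structure first, and then adapting the definition until its identities are those equivalences. For double bicategories, they identify objects along *gregarious equivalences*: a horizontal and a vertical equivalence, tied together as companions. They then show that, under suitable hypotheses, univalence can be tested in one direction alone [RWAN, §§8–10].

We follow the same two steps. A vertex can occupy any position in a simplex, and positions play the role of directions. We call an edge gregarious if one of its endpoints can be exchanged for the other in every position, in an essentially unique way. We build the completion from these edges. We then show that in a 2-Segal space they are detected by $J$, and that one direction suffices to test univalence.

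Only the method of [RWAN] is used. Our arguments take place in ordinary homotopy theory and have not been formalized.

### 1.3 Main Results

A *Rezk completion* of $X$ is a map that is terminal among fully faithful maps out of $X$ that are surjective on vertices. We call $X$ *univalent* if the degeneracy identifies $X_0$ with the space of gregarious edges.

**Theorem A.** *Every unital simplicial space $X$ has a Rezk completion $X\to\widehat X$. The simplicial space $\widehat X$ is univalent and satisfies the same higher Segal conditions as $X$. A map of unital simplicial spaces is a Dwyer–Kan equivalence if and only if it preserves gregarious edges and induces an equivalence on completions.*

**Theorem B.** *A 2-Segal space is univalent if and only if it is complete. The functor $X\mapsto\widehat X$ is left adjoint to the inclusion of complete 2-Segal spaces into all 2-Segal spaces, and it inverts exactly the Dwyer–Kan equivalences.*

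**Theorem C.** *Forgetting degeneracies is an equivalence from univalent simplicial spaces to univalent semi-simplicial spaces and maps preserving gregarious edges.*

Theorem A is proved in Section 5, Theorem B in Section 6, and Theorem C in Section 7.

### 1.4 A Tabular Summary

| Class | Gregarious edges | Rezk completion |
|---|---|---|
| Segal | the invertible edges | Rezk's theorem |
| 2-Segal | the edges that extend to $J$ | exists, and is complete (6.2) |
| unital | can be fewer than those that extend to $J$ (8.1) | exists, and is univalent (5.4, 5.8) |
| arbitrary | can fail to include degenerate edges | need not exist (8.2) |

### 1.5 Motivating Examples

Three examples mark the boundaries of the theory.

1. The **Waldhausen construction** of a stable ∞-category shows that having inverses does not make an edge an equivalence (3.3).
2. The **commuting nerve** of a group separates gregarious edges from edges that extend to $J$ (3.4, 8.1).
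3. A **coskeletal graph** shows that unitality cannot be dropped (8.2).

### 1.6 Related Work

The Segal case is due to Rezk [Re], and Ayala and Francis [AF] describe it in terms of spaces of vertices. Feller [Fe1] constructs a model structure for complete 2-Segal spaces and compares it with one on simplicial sets. Hackney and Kock [HK] prove that the edgewise subdivision of a complete 2-Segal space is complete. Theorem 6.3 adds the converse and identifies the completion of the subdivision in general.

Our gregarious edges are close to Harpaz's invertible edges in semi-Segal spaces [Ha], to Feller's augmented horns [Fe2], and to the indiscernibilities of [ANST]. The word "gregarious" goes back to Campbell's work on double categories. The indexing category of Section 4 enlarges Kock's fat Delta [Ko]. Theorem C is due to Harpaz in the Segal case, and our proof adapts his marked Kan extension. Univalence for non-associative composition has recently been studied in type theory by Szilvasy [Sz].

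## 2 Simplicial Spaces and Their Equivalences

In this section we fix the equivalences to which completeness will be tailored.

Spaces are ∞-groupoids, and all limits and colimits are homotopical. A *subspace* is a union of components, and *surjective* means surjective on $\pi_0$. For $I\subseteq[n]$ and $\sigma\in X_n$, we write $\sigma_I\in X_I$ for the corresponding face. For a space $S$, we write $\operatorname{cosk}S$ for the simplicial space $[n]\mapsto S^{n+1}$.

We use three standard facts.

- A map over a space $B$ is an equivalence if its base change along a surjection onto $B$ is one.
- Colimits of spaces are stable under base change.
- *Descent* [Lu, 6.1.3.9]: if all naturality squares of a transformation $A\to B$ of diagrams of spaces are pullbacks, then $A(i)\simeq B(i)\times_{\operatorname{colim}B}\operatorname{colim}A$ for every $i$.

**Definition 2.1.** A simplicial map $f:X\to Y$ is **fully faithful** if
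$$X\to Y\times_{\operatorname{cosk}Y_0}\operatorname{cosk}X_0$$
is an equivalence. It is a **surjective equivalence** if, in addition, $X_0\to Y_0$ is surjective.

**Lemma 2.2.** *Let $f:X\to Y$ and $g:Y\to Z$. If $g$ is fully faithful, then $f$ is fully faithful if and only if $gf$ is. If $f$ is a surjective equivalence and $gf$ is fully faithful, then $g$ is fully faithful.*

*Proof.* The first claim is the pasting law for pullbacks. For the second, base change the map $Y_n\to Z_n\times_{Z_0^{n+1}}Y_0^{n+1}$ along the surjection $X_0^{n+1}\to Y_0^{n+1}$. The result is the corresponding map for $gf$. ∎

**Definition 2.3.** A **Rezk completion** of $X$ is a terminal object in the ∞-category of surjective equivalences out of $X$, viewed as a full subcategory of simplicial spaces under $X$.

This definition does not presuppose any notion of invertible edge. We next recall the conditions on $X$ that interest us.

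**Definition 2.4.** A simplicial space $X$ is **unital** if, for all $0\le i\le n$, the degeneracy $s_i$ induces an equivalence
$$X_n\to X_{n+1}\times_{X_{\{i,i+1\}}}X_0 .$$

Call $I\subseteq[n]$ *even* (respectively *odd*) if each $j\in[n]\setminus I$ is exceeded by an even (respectively odd) number of elements of $I$. We say that $X$ is **lower** (respectively **upper**) **$d$-Segal** if $X_n\to\mathrm{Map}(K,X)$ is an equivalence for all $n>d$, where $K\subseteq\Delta^n$ is the union of the even (respectively odd) faces of dimension $d$.

By a *higher Segal condition* we mean a lower condition with $d\ge1$ or an upper condition with $d\ge2$. In these cases $K$ contains all vertices of $\Delta^n$.

Lower 1-Segal means Segal. A **2-Segal space** satisfies both conditions for $d=2$. Equivalently [DK], for all $0\le a<b\le m$ we have
$$X_m\simeq X_{\{0,\dots,a,b,\dots,m\}}\times_{X_{\{a,b\}}}X_{\{a,\dots,b\}}.\tag{1}$$
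Every Segal space is 2-Segal [DK], and every 2-Segal space is unital [FGKPW].

**Proposition 2.5.** *If $X\to Y$ is a surjective equivalence, then $X$ and $Y$ satisfy the same higher Segal conditions.*

*Proof.* For $K\subseteq\Delta^n$ containing all vertices, we have
$$\mathrm{Map}(K,X)\simeq\mathrm{Map}(K,Y)\times_{Y_0^{n+1}}X_0^{n+1}.$$
So the map $X_n\to\mathrm{Map}(K,X)$ is the base change of $Y_n\to\mathrm{Map}(K,Y)$ along a surjection. ∎

## 3 Gregarious Edges

Having fixed the equivalences between simplicial spaces, we look for the matching equivalences between vertices.

Let $0\le i\le n$. For a vertex $x$, let $X_n^i(x)$ be the fibre of $X_n\to X_{\{i\}}$ over $x$. For an edge $e$, let $X_{n+1}^i(e)$ be the fibre of $X_{n+1}\to X_{\{i,i+1\}}$ over $e$.

**Definition 3.1.** An edge $e:x\to y$ is **gregarious** if, for all $0\le i\le n$, both maps
$$X_n^i(x)\xleftarrow{\ d_{i+1}\ }X_{n+1}^i(e)\xrightarrow{\ d_i\ }X_n^i(y)$$
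are equivalences. We write $G_1X\subseteq X_1$ for the subspace of gregarious edges.

**Example 3.2.** Unitality says that $s_i:X_n^i(x)\to X_{n+1}^i(s_0x)$ is always an equivalence. Since $s_i$ is a section of both maps above, $X$ is unital if and only if every degenerate edge is gregarious.

**Example 3.3.** Let $\mathcal C$ be a stable ∞-category. Its Waldhausen construction is a 2-Segal space with one vertex [DK]. The edges are objects of $\mathcal C$, and the triangles are cofibre sequences.

The sequences $A\to0\to\Sigma A$ and $\Omega A\to0\to A$ give every edge an inverse on each side. However, the fibre of $d_0:X_2^0(A)\to X_1$ over an object $C$ is $\mathrm{Map}(C,\Sigma A)$. So only $A=0$ is gregarious.

**Example 3.4.** For a group $\Gamma$, let $B_{\mathrm{com}}\Gamma$ be the simplicial subset of its nerve consisting of the pairwise commuting tuples. It is unital.

If $g$ is gregarious, then $(g,h)$ is a triangle for every $h$, so $g$ is central. Conversely, let $g$ be central. Inserting $g$ into a tuple, or multiplying an entry by $g^{\pm1}$, does not affect whether the tuple commutes. So the maps of Definition 3.1 are bijections, and $g$ is gregarious.

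We need three properties of gregarious edges. The first two use only face maps.

**Lemma 3.5.** *Let $I\subseteq[m]$ contain $i$ and $i+1$, and let $v\in\{i,i+1\}$. Let $\tau\in X_I$ be such that $\tau_{\{i,i+1\}}$ is gregarious. Then deleting $v$ is an equivalence from the fibre of $X_{[m]}\to X_I$ over $\tau$ to the fibre of $X_{[m]\setminus v}\to X_{I\setminus v}$ over $\tau_{I\setminus v}$.*

*Proof.* Apply Definition 3.1 once to $[m]$ and once to $I$. This gives a commutative square whose two horizontal maps are equivalences. The map in question is the induced map on vertical fibres. ∎

**Proposition 3.6.** *If two edges of a triangle are gregarious, then so is the third.*

*Proof.* Let $\alpha$ have edges $a:x\to y$, $b:y\to z$ and $c:x\to z$. Fix $0\le i\le n$, and let $F(\alpha)$ be the fibre of $X_{n+2}\to X_{\{i,i+1,i+2\}}$ over $\alpha$. Put $F(a)=X_{n+1}^i(a)$ and $F(x)=X_n^i(x)$, and similarly for the other faces. Deleting vertices makes $F$ a commutative diagram indexed by the faces of $\alpha$.

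By Lemma 3.5, if $a$ is gregarious, then $F(\alpha)$ maps by equivalences to $F(b)$ and $F(c)$. If $b$ is gregarious, it maps by equivalences to $F(a)$ and $F(c)$.

Suppose that $a$ and $b$ are gregarious. Then $F(\alpha)$ maps by equivalences to all three edges. It also does so to all three vertices, since each vertex lies on $a$ or $b$. Hence both maps out of $F(c)$ are equivalences.

Suppose that $a$ and $c$ are gregarious. Passing through $F(c)$, we see that $F(\alpha)\to F(x)$ and $F(\alpha)\to F(z)$ are equivalences. As $F(a)\to F(x)$ is an equivalence, so is $F(\alpha)\to F(a)$, and therefore so is $F(\alpha)\to F(y)$. Hence both maps out of $F(b)$ are equivalences.

The remaining case is symmetric. ∎

**Proposition 3.7.** *A fully faithful map $f:X\to Y$ reflects gregarious edges. If $f$ is a surjective equivalence, then it also preserves them, and $X$ is unital if and only if $Y$ is.*

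*Proof.* The span of Definition 3.1 for an edge $e$ is the base change of the span for $f(e)$ along $X_0^n\to Y_0^n$. Here the $n$ coordinates record the vertices other than the distinguished ones. This proves reflection, and it proves preservation when $X_0\to Y_0$ is surjective. In that case every degenerate edge of $Y$ is equivalent to the image of a degenerate edge of $X$, so the last claim follows from Example 3.2. ∎

## 4 Univalent Simplicial Spaces

We can now state the tailored completeness condition. We also record how gregarious edges act on simplices, which is the main input for the next section.

**Definition 4.1.** A simplicial space $X$ is **univalent** if it is unital and $s_0:X_0\to G_1X$ is an equivalence. For unital $X$, this holds if and only if one, or equivalently each, of the maps $d_0,d_1:G_1X\to X_0$ is an equivalence.

Let $\mathbb A$ be the category whose objects are the surjections $\pi:[N]\to[n]$ in $\Delta$ and whose morphisms are commutative squares. We call the fibres of $\pi$ its *blocks*. There are functors
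$$d(\pi)=[N],\qquad t(\pi)=[n],\qquad s([n])=\mathrm{id}_{[n]},$$
and $s$ is left adjoint to $d$. The fibre $\mathbb A_n$ of $t$ over $[n]$ is the product of $n+1$ copies of $\Delta$, with one factor $[k_j]$ for each block.

**Definition 4.2.** For $\pi:[N]\to[n]$, let $X^g(\pi)\subseteq X_N$ be the subspace of those simplices in which every edge joining two vertices of the same block is gregarious.

If $X$ is unital, then $X^g$ is a subpresheaf of $d^*X$ on $\mathbb A$, and $s^*X^g=X$. We write $X^g(k_0,\dots,k_n)$ for its restriction to $\mathbb A_n$. For $n=0$ we obtain a simplicial subspace $GX\subseteq X$, consisting of the simplices all of whose edges are gregarious.

**Lemma 4.3.** *Let $v$ and $w$ be consecutive elements of one block of $\pi$, and let $\pi'$ be obtained by deleting $v$. Then*
$$X^g(\pi)\simeq X^g(\pi')\times_{X_0}G_1X,$$
*where the fibre product is taken over the vertex $w$.*

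*Proof.* Definition 3.1 says that
$$X_N\times_{X_{\{v,w\}}}G_1X\to X_{[N]\setminus v}\times_{X_0}G_1X$$
is an equivalence on each fibre over $G_1X$. So it is an equivalence. By Proposition 3.6, a simplex on the left lies in $X^g(\pi)$ if and only if its face lies in $X^g(\pi')$. ∎

**Proposition 4.4.** *Let $X$ be unital. Restriction to the blocks gives a transformation*
$$X^g(k_0,\dots,k_n)\to G_{k_0}X\times\dots\times G_{k_n}X$$
*of presheaves on $\mathbb A_n$, and all its naturality squares are pullbacks.*

*Proof.* It suffices to treat a coface or a codegeneracy in one coordinate. For a coface, the omitted vertex has a neighbour in its block. By Lemma 4.3, the source and the target then both change by the same fibre product with $G_1X$, so the square is a pullback. A codegeneracy has a coface as a section, so its square is a pullback by the pasting law. ∎

**Corollary 4.5.** *If $Z$ is univalent, then the degeneracies $\pi^*:Z_n\to Z^g(\pi)$ form an equivalence $t^*Z\to Z^g$. In particular, $GZ$ is constant.*

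*Proof.* By Lemma 4.3, restricting to one vertex in each block is an equivalence $Z^g(\pi)\to Z_n$. It is a left inverse of $\pi^*$. ∎

**Proposition 4.6.** *A surjective equivalence $q:Z\to Z'$ between univalent simplicial spaces is an equivalence.*

*Proof.* By Proposition 3.7, the map $G_1Z\to Z_0^2$ is the base change of $G_1Z'\to (Z_0')^2$. By univalence, these maps are the diagonals of $Z_0$ and $Z_0'$. So $q_0$ is an equivalence on all path spaces. It is also surjective, and hence an equivalence. Full faithfulness then gives the claim in all degrees. ∎

## 5 The Rezk Completion

In this section we prove Theorem A. Throughout, $X$ is unital.

**Definition 5.1.** Let $\widehat X=t_!X^g$ be the left Kan extension of $X^g$ along $t$. Let $\eta:X\to\widehat X$ be obtained by applying $s^*$ to the unit $X^g\to t^*\widehat X$.

To compute $\widehat X$, we use a standard property of décalage. We write $\oplus$ for the ordinal sum.

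**Lemma 5.2.** *For a simplicial space $W$ and $m\ge1$, restriction to the first summand gives an equivalence*
$$\operatorname*{colim}_{k_1,\dots,k_m}W([k_1]\oplus\dots\oplus[k_m])\to\operatorname*{colim}_{k_1}W_{k_1}=|W|.$$

*Proof.* Both sides preserve colimits in $W$, so we may take $W=\Delta^l$. Let $m\ge2$, and fix $k_1,\dots,k_{m-1}$. As a simplicial set in $k_m$, the diagram is a disjoint union indexed by the maps $\sigma:[k_1]\oplus\dots\oplus[k_{m-1}]\to[l]$. The summand for $\sigma$ is the nerve of $\{\max\sigma,\dots,l\}$, which is contractible. So taking the colimit over $k_m$ removes the last summand, and we conclude by induction. ∎

**Lemma 5.3.** *The unit exhibits $\widehat X_n$ as the colimit of $X^g(k_0,\dots,k_n)$ over $\mathbb A_n^{\mathrm{op}}$. In particular, $\widehat X_0\simeq|GX|$. The vertex maps $\widehat X_n\to\widehat X_0$ are induced by restriction to the blocks.*

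*Proof.* By definition, $\widehat X_n$ is the colimit of $X^g$ over $([n]\downarrow t)^{\mathrm{op}}$. We show that $\mathbb A_n^{\mathrm{op}}$ is cofinal in this category, using [Lu, 4.1.3.1].

Fix an object $(\pi',\varphi:[n]\to t(\pi'))$. An object of the relevant comma category is a tuple $(k_0,\dots,k_n)$, together with a monotone map out of $[k_0]\oplus\dots\oplus[k_n]$ that sends $[k_j]$ into the block of $\pi'$ over $\varphi(j)$.

This category is a product with one factor for each element $j'$ in the image of $\varphi$. Let $m=|\varphi^{-1}(j')|$, and let $[l]$ be the block over $j'$. The factor for $j'$ is the category of elements of
$$(k_1,\dots,k_m)\mapsto\mathrm{Hom}([k_1]\oplus\dots\oplus[k_m],[l]).$$
It is weakly contractible by Lemma 5.2.

The last claim is the naturality of the unit along the inclusions of the blocks. ∎

**Theorem 5.4.** *The map $\eta:X\to\widehat X$ is a surjective equivalence, and $\widehat X$ is univalent.*

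*Proof.* By Lemma 5.3, the transformation of Proposition 4.4 has colimit $\widehat X_n\to\widehat X_0^{\,n+1}$. Descent at $(0,\dots,0)$ gives
$$X_n\simeq\widehat X_n\times_{\widehat X_0^{\,n+1}}X_0^{n+1}.$$
The map $X_0\to|GX|$ is surjective, so $\eta$ is a surjective equivalence. By Proposition 3.7, $\widehat X$ is unital, and $\eta$ preserves and reflects gregarious edges.

The map $X^g(k_0,k_1)\to\widehat X_1$ factors through $\eta$ by way of any edge from the first block to the second. So the preimage of $G_1\widehat X$ consists of the simplices in which all of these edges are gregarious too. This preimage is $(GX)([k_0]\oplus[k_1])$. Since colimits are stable under base change,
$$G_1\widehat X\simeq\operatorname*{colim}_{k_0,k_1}\,(GX)([k_0]\oplus[k_1]).$$
The source map to $\widehat X_0=|GX|$ is restriction to the first block. It is an equivalence by Lemma 5.2. ∎

Write $\mathrm{Map}^g(X,Y)\subseteq\mathrm{Map}(X,Y)$ for the subspace of maps that preserve gregarious edges.

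**Theorem 5.5.** *For univalent $Z$, precomposition with $\eta$ is an equivalence $\mathrm{Map}(\widehat X,Z)\to\mathrm{Map}^g(X,Z)$.*

*Proof.* Corollary 4.5 and the adjunction $s^*\dashv d^*$ give
$$\mathrm{Map}(\widehat X,Z)\simeq\mathrm{Map}(X^g,t^*Z)\simeq\mathrm{Map}(X^g,Z^g)\subseteq\mathrm{Map}(X^g,d^*Z)\simeq\mathrm{Map}(X,Z).$$
Applying $s^*$ shows that the composite is precomposition with $\eta$. A map $f:X\to Z$ corresponds to the restriction of $d^*f$ to $X^g$. This restriction lands in $Z^g$ exactly when $f$ preserves gregarious edges. ∎

In particular, a map $f:X\to Y$ of unital simplicial spaces that preserves gregarious edges induces a map $\widehat f:\widehat X\to\widehat Y$.

**Corollary 5.6.** *Regarding $\widehat X_0$ as a constant simplicial space, we have*
$$GX\simeq\widehat X_0\times_{\operatorname{cosk}\widehat X_0}\operatorname{cosk}X_0 .$$
*In particular, $G_1X\simeq X_0\times_{\widehat X_0}X_0$.*

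*Proof.* The map $\eta$ is fully faithful, and it preserves and reflects gregarious edges. Moreover, $G\widehat X$ is constant by Corollary 4.5. ∎

**Definition 5.7.** A map $f:X\to Y$ of unital simplicial spaces is a **Dwyer–Kan equivalence** if it is fully faithful and every vertex $y$ of $Y$ admits a gregarious edge $f(x)\to y$ for some vertex $x$ of $X$.

**Theorem 5.8.**

1. *A map $f:X\to Y$ of unital simplicial spaces is a Dwyer–Kan equivalence if and only if it preserves gregarious edges and $\widehat f$ is an equivalence.*
2. *The map $\eta:X\to\widehat X$ is a Rezk completion. So is any other surjective equivalence from $X$ to a univalent simplicial space.*

*Proof.* (1) By Lemma 2.2 and Corollary 5.6, $f$ is a Dwyer–Kan equivalence if and only if $\eta_Yf$ is a surjective equivalence.

Suppose that it is. Then $\eta_Yf$ preserves gregarious edges and $\eta_Y$ reflects them, so $f$ preserves them. Since $\widehat f\eta_X\simeq\eta_Yf$, Lemma 2.2 shows that $\widehat f$ is a surjective equivalence. It is an equivalence by Proposition 4.6.

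Conversely, if $\widehat f$ is an equivalence, then $\eta_Yf\simeq\widehat f\eta_X$ is a surjective equivalence.

(2) Let $q:X\to Y$ be a surjective equivalence. Then $Y$ is unital by Proposition 3.7, and $\widehat q$ is an equivalence by (1). By Theorem 5.5, precomposition with $q$ is an equivalence
$$\mathrm{Map}^g(Y,\widehat X)\to\mathrm{Map}^g(X,\widehat X).$$
Every gregarious edge of $Y$ is equivalent to the image of a gregarious edge of $X$. So every map $Y\to\widehat X$ under $X$ lies in $\mathrm{Map}^g(Y,\widehat X)$. Hence the space of such maps is contractible.

If $Y$ is univalent, then $\eta_Y$ is an equivalence by Proposition 4.6, so $q$ is equivalent to $\eta_X$. ∎

Theorems 5.4 and 5.8, together with Proposition 2.5, prove Theorem A.

## 6 Univalence and the 2-Segal Condition

Definition 3.1 consists of infinitely many conditions, and simplicial maps need not preserve them. We now show that both drawbacks disappear for 2-Segal spaces.

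**Proposition 6.1.** *If $X$ is 2-Segal, then evaluation at the edge $0\to1$ is an equivalence $\mathrm{Map}(J,X)\to G_1X$.*

*Proof.* Let $u:J\to X$, and let $e:x\to y$ be the image of $0\to1$. The main point is to show that $e$ is gregarious.

*Step 1: reduction to $n=1$.* The case $n=0$ of Definition 3.1 is trivial. Let $m=n+1\ge2$, and let $v\in\{i,i+1\}$ be the vertex to be deleted. Put
$$T=\begin{cases}\{0,1,m\}&\text{if }v=0,\\ \{v-1,v,v+1\}&\text{if }0<v<m,\\ \{0,m-1,m\}&\text{if }v=m.\end{cases}$$
Then $T$ contains $i$ and $i+1$, and (1) gives
$$X_m\simeq X_{[m]\setminus v}\times_{X_{T\setminus v}}X_T.$$
So each map in Definition 3.1 is a base change of one with $n=1$.

*Step 2: the case $n=1$.* We treat $i=1$. The case $i=0$ is the same statement for $X^{\mathrm{op}}$.

A $k$-simplex $w$ of $J$ is a word of length $k+1$ in $0$ and $1$. Let $P(w)$ be the fibre of $d_0:X_{k+1}\to X_k$ over $u(w)$. This is contravariantly functorial in $w$. We must show that $P(01)\to P(0)$ and $P(01)\to P(1)$ are equivalences.

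The functor $P$ inverts every endpoint-preserving map $[l]\to[k]$. For $l=1$ and $k\ge1$, this is (1). For $l=1$ and $k=0$, it is unitality. The general case follows by precomposing with the endpoint-preserving map $[1]\to[l]$. In particular, $P$ inverts degeneracies. It therefore also inverts the deletion of one of two equal adjacent letters.

Consider the restrictions to initial segments
$$P(0101)\to P(010)\to P(01)\to P(0).$$
The composite $P(010)\to P(0)$ factors as $P(010)\to P(00)\to P(0)$. The composite $P(0101)\to P(01)$ factors as $P(0101)\to P(011)\to P(01)$. In each factorization the first map preserves endpoints and the second deletes a repeated letter. So both composites are equivalences. By two-out-of-six, $P(01)\to P(0)$ is an equivalence.

The same argument applies to the final segments
$$P(0101)\to P(101)\to P(01)\to P(1),$$
using the words $11$ and $001$. Thus $e$ is gregarious.

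*Step 3: conclusion.* By symmetry, $u(10)$ is gregarious as well. So every map $J\to X$ lands in $GX$, and $\mathrm{Map}(J,X)\simeq\mathrm{Map}(J,GX)$. By Corollary 5.6, every simplicial set $K$ satisfies
$$\mathrm{Map}(K,GX)\simeq\mathrm{Map}(|K|,\widehat X_0)\times_{\widehat X_0^{K_0}}X_0^{K_0}.$$
The inclusion $\Delta^1\to J$ is bijective on vertices, and both realizations are contractible. Hence $\mathrm{Map}(J,GX)\simeq G_1X$. ∎

**Theorem 6.2.** *For a 2-Segal space $X$, the following are equivalent:*

1. *$X$ is univalent;*
2. *$X$ is complete;*
3. *$X_n\to\mathrm{Map}(\Delta^n\times J,X)$ is an equivalence for all $n$.*

*Moreover, $X\mapsto\widehat X$ is left adjoint to the inclusion of complete 2-Segal spaces into 2-Segal spaces, and it inverts exactly the Dwyer–Kan equivalences.*

*Proof.* Proposition 6.1 shows that (1) and (2) are equivalent. It also shows that every map between 2-Segal spaces preserves gregarious edges. By Proposition 2.5, $\widehat X$ is 2-Segal. So the final assertions follow from Theorems 5.5 and 5.8.

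The projection $\Delta^n\times J\to\Delta^n$ is a surjective equivalence between nerves of categories. Completion therefore inverts it, and so (1) implies (3). The case $n=0$ of (3) is (2). ∎

This proves Theorem B. We end the section with the counterpart of the reduction to one direction in [RWAN, §10].

A 2-Segal space $X$ determines a double Segal space $(p,q)\mapsto X_{p+q+1}$ [BOORS1]. Its horizontal and vertical Segal spaces are the décalages $\mathrm{Dec}_\bot X$ and $\mathrm{Dec}_\top X$. Both have $n$-simplices $X_{n+1}$, with the first or the last vertex held fixed. The edgewise subdivision $\mathrm{Sd}X$, with $n$-simplices $X([n]^{\mathrm{op}}\oplus[n])$, is also a Segal space [BOORS2].

**Theorem 6.3.** *Let $X$ be 2-Segal. If one of $X$, $\mathrm{Dec}_\bot X$, $\mathrm{Dec}_\top X$ and $\mathrm{Sd}X$ is complete, then all four are. In general, $\mathrm{Sd}\widehat X$ is the Rezk completion of $\mathrm{Sd}X$.*

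*Proof.* A triangle $\alpha$ is a gregarious edge of $\mathrm{Dec}_\bot X$ if and only if $\alpha_{\{1,2\}}$ is gregarious in $X$. The forward direction holds because $d_0:\mathrm{Dec}_\bot X\to X$ is a map of 2-Segal spaces. The converse is Lemma 3.5 with $I=\{0,i+1,i+2\}$.

By Lemma 4.3, the source map $G_1\mathrm{Dec}_\bot X\to X_1$ is therefore the base change of the source map $G_1X\to X_0$ along the surjection $d_0:X_1\to X_0$. So $\mathrm{Dec}_\bot X$ is complete if and only if $X$ is. The case of $\mathrm{Dec}_\top X$ is dual.

Let $Z$ be a complete 2-Segal space. The projections from $\mathrm{Sd}Z$ to $Z^{\mathrm{op}}$ and to $Z$ preserve gregarious edges, so $G_1\mathrm{Sd}Z\subseteq Z^g(1,1)$. The degeneracy $Z_1\to Z^g(1,1)$ is an equivalence by Corollary 4.5, and it factors through this subspace. Hence $\mathrm{Sd}Z$ is complete.

The vertices of an $n$-simplex of $\mathrm{Sd}X$ are $n+1$ edges of $X$, and these partition the $2n+2$ underlying vertices. Hence $\mathrm{Sd}\eta$ is a surjective equivalence. Its target is complete, so it is a Rezk completion by Theorem 5.8.

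Finally, suppose that $\mathrm{Sd}X$ is complete. Then $\mathrm{Sd}\eta$ is an equivalence by Proposition 4.6. So $\eta_1$ is an equivalence, and hence so is its retract $\eta_0$. As $\eta$ is fully faithful, $X\simeq\widehat X$. ∎

Hackney and Kock [HK, Theorem D] identify the ∞-category of culf maps over a 2-Segal space $X$ with the ∞-category of presheaves on the Rezk completion of $\mathrm{Sd}X$. By Theorem 6.3, this ∞-category is invariant under Dwyer–Kan equivalence of $X$.

## 7 Univalence and Degeneracies

Gregarious edges are defined using face maps alone. In this section we show that, for univalent objects, the face maps determine everything else.

Let $\iota:\Delta_+\to\Delta$ be the inclusion of the injective maps. Call a semi-simplicial space $Y$ **univalent** if both maps $G_1Y\to Y_0$ are equivalences. Proposition 3.6 and Lemma 4.3 hold for semi-simplicial spaces, with the same proofs.

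**Theorem 7.1.** *The functor $\iota^*$ is an equivalence from the ∞-category of univalent simplicial spaces to the ∞-category of univalent semi-simplicial spaces and maps preserving gregarious edges.*

*Proof.* Let $Y$ be a univalent semi-simplicial space. Let
$$(RY)_n\subseteq\mathrm{Map}(\iota^*\Delta^n,Y)$$
consist of the maps that send degenerate edges to gregarious edges. This defines a simplicial subspace of $\iota_*Y$. Maps $X\to RY$ correspond to those maps $\iota^*X\to Y$ that send degenerate edges to gregarious edges.

We claim that the counit $\iota^*RY\to Y$ is an equivalence. Let $\mathbb E$ be the category whose objects are the monotone maps $u:[m]\to[n]$ and whose morphisms are injections over $[n]$. Then
$$(RY)_n\simeq\lim_{u\in\mathbb E^{\mathrm{op}}}Y^g(u),$$
where $Y^g(u)\subseteq Y_m$ is defined as in Definition 4.2, using the nonempty fibres of $u$ as blocks.

Let $\mathbb E'\subseteq\mathbb E$ be the full subcategory of surjections. It is a product of $n+1$ copies of $\Delta_+$. For $u\in\mathbb E$, the category $u\downarrow\mathbb E'$ is a product over $j\in[n]$. The factor for $j$ has an initial object if $u^{-1}(j)$ is nonempty, and it is $\Delta_+$ otherwise. Since $\Delta_+$ is weakly contractible [Lu, 6.5.3.7], the limit can be computed over $\mathbb E'$.

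By Lemma 4.3 and univalence, $Y^g$ inverts every morphism of $\mathbb E'$. As $\mathbb E'$ is weakly contractible, the limit is $Y^g(\mathrm{id})=Y_n$. This proves the claim.

The degenerate edges of $RY$ are gregarious by construction. So $RY$ is univalent, and $\iota^*$ is essentially surjective.

Now let $X$ and $Z$ be univalent simplicial spaces. The unit $Z\to R\iota^*Z$ becomes a section of the counit after applying $\iota^*$, so it is an equivalence. The gregarious edges of $X$ are exactly its degenerate edges. Hence $\mathrm{Map}(X,Z)\simeq\mathrm{Map}(X,R\iota^*Z)$ is the space of maps $\iota^*X\to\iota^*Z$ that preserve gregarious edges. ∎

## 8 Counterexamples for Lower 3-Segal Spaces

In this final section we show that the hypotheses of Theorems A and B are needed.

For $n\ge4$, the lower 3-Segal condition concerns the union $K_n\subseteq\Delta^n$ of the tetrahedra $\{i,i+1,j,j+1\}$ with $j>i+1$. This complex contains every triangle $\{i,i+1,j\}$ with $j>i+1$, and hence every edge.

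**Example 8.1 (completeness is the wrong condition).** Let $\Gamma$ be a nonabelian group, and let $X=B_{\mathrm{com}}\Gamma$.

This simplicial set is lower 3-Segal; compare [HL]. Indeed, consider a map $K_n\to X$. The triangles $\{i,i+1,j\}$ force each edge to be the product of the spine edges that it spans. Any two spine edges lie in a common simplex of $K_n$, so they commute. Thus the map extends uniquely to $\Delta^n$.

By Example 3.4 and Lemma 5.3, $\widehat X_0$ is the classifying space of the centre of $\Gamma$. On the other hand, every edge of $X$ extends to $J$, through the nerve of the cyclic subgroup that it generates.

Suppose that $X\to Y$ is a fully faithful map to a unital, complete simplicial space. The image of every edge extends to $J$, so it is equivalent to a degenerate edge and is therefore gregarious. By Proposition 3.7, every element of $\Gamma$ is then gregarious in $X$, and hence central. This is a contradiction.

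So Question 1 of Section 1.1 has a negative answer for lower 3-Segal spaces, unless completeness is replaced by univalence.

**Example 8.2 (no completion without unitality).** Let $S=\{e,1,2,3\}$. Let $X$ be the 1-coskeletal simplicial set with one vertex, with edge set $S$, and with degenerate edge $e$. It is lower 3-Segal because $K_n$ contains every edge. We show that it has no Rezk completion.

Let $C$ be the group of order two. Let $C\times C$ act on $S$, with the first factor acting by the transposition $(1\,2)$ and the second acting trivially. Put $Y_0=BC$, and let $Y_1\to Y_0\times Y_0$ be the associated bundle with fibre $S$. The fixed point $e$ gives a lift of the diagonal to $Y_1$.

Let $Y$ be the 1-coskeletal simplicial space on this reflexive graph. The base point of $BC$ induces a surjective equivalence $X\to Y$. Define $X\to Y'$ in the same way, with the first factor acting trivially and the second acting by $(2\,3)$.

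Suppose that $X\to Z$ is a Rezk completion. The fibre of $Z_1\to Z_0\times Z_0$ at the base point is $S$, and $\pi_1Z_0\times\pi_1Z_0$ acts on it by monodromy. The map $Y\to Z$ under $X$ shows that an element of the first factor acts by $(1\,2)$. The map $Y'\to Z$ under $X$ shows that an element of the second factor acts by $(2\,3)$. These transpositions do not commute, which is a contradiction.

## 9 Conclusion

We applied the univalence maxim to simplicial spaces by fixing the Dwyer–Kan equivalences and identifying vertices along gregarious edges. This gave a Rezk completion for every unital simplicial space (Theorems 5.4 and 5.8), and so for unital $d$-Segal spaces in every dimension.

For 2-Segal spaces, the tailored condition is ordinary completeness, and Rezk's theorem holds in full (Theorem 6.2). It can be tested in either direction of the associated double Segal space (Theorem 6.3). For lower 3-Segal spaces, both the tailored condition and the unitality hypothesis are needed (Examples 8.1 and 8.2).

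We have not determined whether Rezk completions exist for non-unital spaces that are only lower 2-Segal, upper 2-Segal, or upper 3-Segal. Theorem 7.1 also suggests defining univalent 2-Segal objects in type theory from semi-simplicial data alone, which we leave for future work.
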